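\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{claim}[thm]{\bf Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}

\title{A multinomial mixture with maximum entropy marginal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Norin and Pebody, conjectured by
Kleinberg, Sawin and Speyer: the distribution of maximum entropy on
$\{0,\ldots,n\}$ with mean $n/3$ is the marginal of a symmetric
distribution on triples of non-negative integers with sum $n$. Our
distribution is an explicit mixture of multinomial distributions. The
proof needs no induction, case analysis or numerical estimates.
\end{abstract}
\maketitle

\section{Introduction}

The polynomial method of Croot, Lev and Pach~\cite{CLP} gives exponential
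savings in the cap-set problem, as Ellenberg and Gijswijt~\cite{EG}
showed. Blasiak et al.~\cite{BCCGNSU} obtained the same savings for
\emph{tri-colored sum-free sets}. These are the families of triples
$(x_i,y_i,z_i)$ in an abelian group for which the solutions of
$x_i+y_j+z_k=0$ are exactly those with $i=j=k$. Kleinberg, Sawin and
Speyer expressed the growth rate of such families in terms of the entropy
$\eta(\nu)=-\sum_a\nu(a)\log\nu(a)$.

Write $T_n=\{(a,b,c)\in\bb{Z}_{\geq0}^3 : a+b+c=n\}$. Call a probability
distribution on triples \emph{symmetric} if it is invariant under
permutations of the coordinates. Its \emph{marginal} is then the common
distribution of the three coordinates.

\begin{thm}[Kleinberg, Sawin and Speyer~\cite{KSS}]\label{t:KSS}
Let $p$ be a prime, and let $\gamma_p$ be the largest entropy of the
marginal of a symmetric distribution on $T_{p-1}$. The largest
tri-colored sum-free set in $\bb{F}_p^N$ has size $e^{\gamma_pN-o(N)}$.
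\end{thm}

Symmetry forces a marginal on $T_n$ to have mean $n/3$. It was conjectured
in the first version of~\cite{KSS} that no other constraint affects the
maximum entropy, so that Theorem~\ref{t:KSS} matches the bounds
of~\cite{BCCGNSU,EG}. Norin and Pebody proved this independently.

\begin{thm}[Norin~\cite{Norin}, Pebody~\cite{Pebody}]\label{t:main}
Let $n\geq1$. The maximum of $\eta$ over probability distributions on
$\{0,\ldots,n\}$ with mean $n/3$ is attained by the marginal of a
symmetric probability distribution $\pi$ on $T_n$.
\end{thm}

Norin starts from a signed solution and repairs it by local moves, which
he controls through a series of estimates. Pebody's proof, the shortest
earlier one that we know, applies more generally to any three decreasing
distributions on $\{0,\ldots,n\}$ whose means sum to $n$. It combines a
decomposition into extreme cases, an induction on $n$, and a separate
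coupling for the case that the induction misses. Lov\'asz and
Sauermann~\cite{LS} extended Theorem~\ref{t:main} to $k$-tuples by a
longer argument, and showed that $\pi$ can be taken strictly positive.

We obtain $\pi$ by choosing a three-sided die at random, rolling it $n$
times, and counting how often each side appears. One substitution in the
beta integral tells us which density $f$ the probability of each side
should have. This turns Theorem~\ref{t:main} into a problem on a real
triangle. The real triangle, unlike $T_n$, can be shrunk continuously to
its center, and doing so solves the problem using only the fact that $f$
is decreasing and convex. The resulting $\pi$ is strictly positive.

The continuous statement, Theorem~\ref{t:cont} below, is known. It is a
special case of a theorem of Wang and Wang~\cite{WW}, and the measure we
use for it is the sum of a ``layered'' and a ``median'' measure due to
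Gladkov and Zimin~\cite[Section~3]{GZ}. They find its weights by solving
a differential equation. We give a complete and shorter verification, in
which both weights come from a single average of $f$ that makes their
signs evident. Coupling binomial distributions by a multinomial one is
standard (see~\cite{Wang}), and the beta integral appears in probabilistic
form in the last case of Pebody's proof. What we believe to be new,
besides the shorter verification, is the reduction of
Theorem~\ref{t:main} to the continuous statement.

Section~\ref{s:reduction} contains this reduction, and
Section~\ref{s:peeling} the proof of Theorem~\ref{t:cont}. The proof of
Theorem~\ref{t:main} relies on none of the results cited above.

\section{Notation and the reduction}\label{s:reduction}

Let $n\geq1$ be given. For $0<\rho<1$ put $Z=1+\rho+\dots+\rho^n$ and
\[
\mu(a)=\rho^a/Z \qquad (a=0,\ldots,n).
\]
The mean of $\mu$ is continuous in $\rho$, and tends to $0$ and to $n/2$
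at the two ends of the range. Fix $\rho$ so that the mean is $n/3$. If
$\nu$ is any distribution on $\{0,\ldots,n\}$ with this mean, then Gibbs'
inequality gives
\[
\eta(\nu)\leq-\sum_a\nu(a)\log\mu(a)=\log Z-\frac n3\log\rho=\eta(\mu).
\]
So our task is to realize $\mu$ as a marginal. We will use the following
continuous analogue.

\begin{thm}[\cite{GZ,WW}]\label{t:cont}
Let $f$ be a continuously differentiable, non-increasing, convex
probability density on $[0,1]$ with mean $1/3$. Then there is a random
triple $(X_1,X_2,X_3)$ with symmetric distribution such that
$X_1+X_2+X_3=1$ and each $X_i$ has density $f$.
\end{thm}

The two problems are linked by writing $\mu$ as a mixture of binomial
distributions.

\begin{lem}\label{l:mixture}
Let $f$ be the probability density on $[0,1]$ proportional to
$(\rho+(1-\rho)x)^{-n-2}$. Then for $a=0,\ldots,n$,
\begin{equation}\label{e:mixture}
\int_0^1\binom na x^a(1-x)^{n-a}f(x)\,dx=\mu(a).
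\end{equation}
\end{lem}

\begin{proof}
Put $D=\rho+(1-\rho)x$ and $u=x/D$. Then $1-u=\rho(1-x)/D$ and
$du=\rho D^{-2}\,dx$, so the beta integral becomes
\[
\frac1{n+1}=\int_0^1\binom na u^a(1-u)^{n-a}\,du
=\rho^{n-a+1}\int_0^1\binom na\frac{x^a(1-x)^{n-a}}{D^{n+2}}\,dx.
\]
Hence both sides of (\ref{e:mixture}), as functions of $a$, are
proportional to $\rho^a$. Both sum to $1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The density $f$ of Lemma~\ref{l:mixture} is smooth, decreasing and convex,
since $0<\rho<1$. Multiplying (\ref{e:mixture}) by $a$ and summing gives
$\int_0^1 nxf(x)\,dx=n/3$, so $f$ has mean $1/3$. Take $(X_1,X_2,X_3)$
from Theorem~\ref{t:cont}, and for $(a,b,c)\in T_n$ set
\begin{equation}\label{e:pi}
\boxed{\ \pi(a,b,c)=\frac{n!}{a!\,b!\,c!}\,
\bb{E}\bigl[X_1^aX_2^bX_3^c\bigr].\ }
\end{equation}
This function is symmetric, and it is positive because each $X_i$ is
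almost surely positive. As $X_2+X_3=1-X_1$, the binomial theorem and
(\ref{e:mixture}) give
\[
\sum_{b+c=n-a}\pi(a,b,c)
=\binom na\bb{E}\bigl[X_1^a(1-X_1)^{n-a}\bigr]=\mu(a).
\]
Thus $\pi$ is a probability distribution with marginal $\mu$.
\end{proof}

\begin{remark}
The same reduction works for $k$-tuples, for every $k\geq3$. Choose $\rho$
so that $\mu$ has mean $n/k$. Lemma~\ref{l:mixture} is unchanged, and $f$
now has mean $1/k$. Wang and Wang~\cite{WW} proved that a monotone density
on $[0,1]$ with mean in $[1/k,1-1/k]$ is the common density of $k$ random
variables with constant sum. Put these variables in random order and use
the $k$-variable form of (\ref{e:pi}). This gives a strictly positive
$S_k$-symmetric distribution with marginal $\mu$ on the $k$-tuples of
non-negative integers with sum $n$. So the extension of Lov\'asz and
Sauermann~\cite[Theorem~1.4]{LS} follows from~\cite{WW} and
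Lemma~\ref{l:mixture}.
\end{remark}

\section{Peeling $f$}\label{s:peeling}

It remains to prove Theorem~\ref{t:cont}. After the change of variable
$x\mapsto3x-1$, we have a continuously differentiable, non-increasing,
convex density $f$ on $[-1,2]$ with mean $0$, and we want a triple with
sum $0$.

We shrink $[-1,2]$ to a point through the intervals $[-t,2t]$, lowering
$f$ at each moment by the constant that keeps its mean at zero. What is
peeled off in this process will split into triples with sum zero. For
$0\leq t\leq1$ the constant is
\[
h(t)=\frac23\int_{-1}^2 yf(ty)\,dy.
\]
Indeed, $\frac23\int_{-1}^2y\,dy=1$, so the substitution $x=ty$ gives
\begin{equation}\label{e:balance}
\int_{-t}^{2t}x\bigl(f(x)-h(t)\bigr)\,dx=0.
\end{equation}
Also $h(1)=0$, because $f$ has mean $0$. The weights of our triples will be
the continuous functions
\[
\alpha(t)=-\tfrac12h'(t),\qquad \beta(t)=2\bigl(f(2t)-h(t)\bigr).
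\]

\begin{claim}\label{c:signs}
Both $\alpha$ and $\beta$ are non-negative on $[0,1]$.
\end{claim}

\begin{proof}
As $f$ is non-increasing,
$h'(t)=\frac23\int_{-1}^2y^2f'(ty)\,dy\leq0$.

Next, let $\ell(y)=A+By$ agree with the convex function $y\mapsto f(ty)$
at $y=0$ and $y=2$. Then $f(ty)\leq\ell(y)$ on $[0,2]$ and
$f(ty)\geq\ell(y)$ on $[-1,0]$. So $yf(ty)\leq y\ell(y)$ on $[-1,2]$, and
\[
h(t)\leq\frac23\int_{-1}^2(Ay+By^2)\,dy=A+2B=f(2t).\qedhere
\]
\end{proof}

Let $\sigma$ be the measure on $[-1,2]^3$ that, for $0\leq t\leq1$ and
$-t\leq x\leq2t$, places
\begin{align*}
&\text{mass }\ \alpha(t)\,dx\,dt\ \text{ at }\ (-t,\,x,\,t-x),
\quad\text{and}\\
&\text{mass }\ \beta(t)\,dt\ \text{ at }\ (-t,\,-t,\,2t).
\end{align*}
It is supported on triples with sum $0$, and is non-negative by
Claim~\ref{c:signs}.

\begin{claim}\label{c:marginal}
For every continuous $\varphi\colon[-1,2]\to\bb{R}$,
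\[
\int\bigl(\varphi(x_1)+\varphi(x_2)+\varphi(x_3)\bigr)\,d\sigma
=\int_{-1}^2\varphi(x)f(x)\,dx.
\]
\end{claim}

\begin{proof}
Put $\Phi(t)=\int_{-t}^{2t}\varphi(x)\bigl(f(x)-h(t)\bigr)\,dx$.
Differentiating,
\begin{equation}\label{e:derivative}
\Phi'(t)=2\alpha(t)\int_{-t}^{2t}\varphi(x)\,dx+\beta(t)\varphi(2t)
+\bigl(f(-t)-h(t)\bigr)\varphi(-t).
\end{equation}
In the special case $\varphi(x)=x$ the left side vanishes, by
(\ref{e:balance}). Dividing by $t>0$, we find that
\[
f(-t)-h(t)=3t\alpha(t)+2\beta(t).
\]
Insert this in (\ref{e:derivative}) for general $\varphi$. The interval
$[-t,2t]$ has length $3t$ and is preserved by $x\mapsto t-x$, so
\begin{align*}
\Phi'(t)={}&\alpha(t)\int_{-t}^{2t}
\bigl(\varphi(-t)+\varphi(x)+\varphi(t-x)\bigr)\,dx\\
&+\beta(t)\bigl(\varphi(-t)+\varphi(-t)+\varphi(2t)\bigr).
\end{align*}
Integrating over $0\leq t\leq1$ proves the claim, since $\Phi(0)=0$ and
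$\Phi(1)=\int_{-1}^2\varphi(x)f(x)\,dx$.
\end{proof}

Taking $\varphi=1$ shows that $3\sigma$ is a probability measure. Draw a
triple from it, and let $(X_1,X_2,X_3)$ list its entries in uniformly
random order. The distribution of this triple is symmetric and its sum is
$0$. By Claim~\ref{c:marginal},
$\bb{E}\,\varphi(X_i)=\int_{-1}^2\varphi(x)f(x)\,dx$ for every continuous
$\varphi$, so each $X_i$ has density $f$. This proves
Theorem~\ref{t:cont}, and with it Theorem~\ref{t:main}.\qed

\end{document}
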